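\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[hidelinks]{hyperref}
\setlist[enumerate]{label=(\alph*)}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\F}{\mathbb F}
\newcommand{\cA}{\mathcal A}
\newcommand{\cD}{\mathcal D}
\newcommand{\cI}{\mathcal I}
\newcommand{\cN}{\mathcal N}
\newcommand{\cO}{\mathcal O}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fn}{\mathfrak n}
\newcommand{\fz}{\mathfrak z}
\newcommand{\tK}{\widetilde K}
\newcommand{\tL}{\widetilde L}
\newcommand{\sep}{\mathrm{sep}}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Gal}{Gal}
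\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\val}{val}
\DeclareMathOperator{\lj}{lastjump}

\title{Counting two-step nilpotent wild extensions via Taylor expansions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Gundlach and Seguin counted the $G$-extensions of $\F_q(T)$ by their last ramification jump, for certain $p$-groups $G$ of nilpotency class at most $2$, where $p>2$ is the characteristic. Their proof rests on Abrashkin's description of the ramification filtration. We give a short proof of their asymptotic formula, and of their local--global principle, which does not use that description. An elementary estimate on Taylor coefficients shows that the last jump of a local extension bounds the degree of an associated polynomial. The coefficients of this polynomial obey one quadratic recursion, whose solutions are easy to count. We obtain an explicit condition on $q$ and a power-saving error term.
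\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Throughout, $p$ is an odd prime, $q$ is a power of $p$, and $F=\F_q(T)$. We let $G$ be a nontrivial finite $p$-group of nilpotency class at most $2$, with center $Z$. The absolute Galois group of a field $K$ is written $\Gamma_K$, and homomorphisms from it are understood to be continuous.

\subsection{Context}

Wildly ramified extensions of function fields have mostly been counted for abelian Galois groups, see for instance \cite{Lag15,Gun24}. Gundlach and Seguin \cite{GS25} obtained asymptotics in the non-abelian setting above. Their argument has two halves: a local--global principle, and estimates for the number of extensions of local fields. Both are derived from Abrashkin's description \cite{Abr98} of the ramification filtration modulo $p$-th commutators.

In \cite{GS26}, the same authors gave a second proof of the first half, which needs only abelian theory and covers $p=2$. To our knowledge, Abrashkin's theorem has remained the only route to the second half, although ramification jumps have been computed directly for special families of groups \cite{Eld23,Ima25}. This article proves both halves without that theorem.

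\subsection{The last jump}

A \emph{$G$-extension} of a field $K$ is a Galois \'etale $K$-algebra $L$ with group $G$. Isomorphism classes of $G$-extensions correspond to conjugacy classes of homomorphisms $\gamma\colon\Gamma_K\to G$, and $\Aut(L)$ is the stabilizer of $\gamma$. Weighting each isomorphism class by $1/|\Aut(L)|$ therefore amounts to weighting each homomorphism by $1/|G|$.

For a local field $K$ of characteristic $p$, with upper ramification groups $\Gamma_K^v$, put
\[
  \lj(L)=\lj(\gamma)=\inf\{v\geq0\mid\gamma(\Gamma_K^v)=1\}.
\]
This number lies in $\frac1{|G|}\Z$, is unchanged by unramified base change, and vanishes exactly when $\gamma$ is unramified. For a $G$-extension $L$ of $F$ and a place $P$, put $\lj_P(L)=\lj(L\otimes_FF_P)$, and let
\[
  \lj(L)=\sum_P\deg(P)\,\lj_P(L).
\]

\subsection{Main results}

In the next two statements, sums run over isomorphism classes of $G$-extensions.

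\begin{theorem}[cf.\ Subsection~\ref{ss:locglob}]\label{thm:locglob}
For each finitely supported family $(N_P)$ of nonnegative rational numbers indexed by the places of $F$,
\[
  \sum_{\substack{L|F:\\ \forall P,\ \lj_P(L)=N_P}}\frac1{|\Aut(L)|}
  \;=\;
  \prod_P\ \sum_{\substack{L_P|F_P:\\ \lj(L_P)=N_P}}\frac1{|\Aut(L_P)|}.
\]
\end{theorem}

The elements of $G$ of order dividing $p$ form a subgroup $G[p]$, say of order $p^r$. Set
\[
  M=\begin{cases}1&\text{if $G[p]$ is abelian,}\\1+p^{-1}&\text{otherwise,}\end{cases}
  \qquad A=\frac{r+1}M,
  \qquad E=[G:G[p]]^2.
\]

\begin{theorem}[cf.\ Subsection~\ref{ss:main}]\label{thm:main}
Suppose that $G[p]$ is abelian or that $r\leq p-1$, and suppose that $q>E^{p+1}$. There exist a real number $s<A$ and a function $C\colon\Q/M\Z\to\R_{\geq0}$ with $C(0)>0$ such that, for rational $N\geq0$,
\[
  \sum_{\substack{L|F:\\ \lj(L)=N}}\frac1{|\Aut(L)|}
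  \;=\;C(N\bmod M)\,q^{AN}+O(q^{sN}).
\]
\end{theorem}

These are Theorems 1.1 and 1.2 of \cite{GS25}, where the second is stated for sufficiently large $q$ and with error $o(q^{AN})$. If $G$ has exponent $p$, then $E=1$ and every $q$ is allowed. Remark~\ref{rk:allq} covers the other groups for which \cite{GS25} allows every $q$. We do not revisit the separate study of large Heisenberg groups in \cite[\S6]{GS25}.

\subsection{Strategy and outline of the paper}

Section~\ref{sn:prelim} collects the classical facts that we use. The only explicit formula for the jumps of an extension among them is the abelian one.

In Section~\ref{sn:local}, we describe local extensions by equations $f=D\circ\sigma(f)$, where $D$ is a polynomial in the inverse $x$ of a uniformizer. We expand $f$ under the substitution $x\mapsto x(1+z)$. The expansion is explicit, and the last jump limits the growth of its coefficients. Its first-order term is a polynomial $B=\sum_c B_cx^c$ which determines $D$, and we find that
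\[
  \deg B\leq\lj(D),
  \qquad
  p\,\sigma(B_c)=B_{pc}-\sum_{a+b=pc,\ p\nmid a}\frac1{2a}[B_a,B_b].
\]
These two facts and one commutation relation (Theorem~\ref{thm:B}) replace both Abrashkin's theorem and the system of equations $J(v)$ of \cite{GS25}. We also need neither the parametrization of extensions by orbits nor a non-abelian fundamental domain.

In Section~\ref{sn:count}, we count solutions of the recursion. In Section~\ref{sn:global}, we prove the two main theorems. The analytic step consists of multiplying the generating series by $1-q^{r+1}X^M$.

\subsection{Relation with earlier work}

The equation $f=D\circ\sigma(f)$ comes from Abrashkin's nilpotent Artin--Schreier theory. It is a classical idea that the last jump measures the discs over which a cover splits \cite{Del84,AS02}, and hence a radius of convergence (see the survey \cite{Ked05}). Lemma~\ref{lem:growth} is a form of this idea, which we prove from scratch. The polynomial $B$ represents the connection of \cite{Fon90}. Abrashkin \cite{Abr21} expressed the ramification filtration through this connection, starting from his earlier theorem. What is new in Theorem~\ref{thm:B} is thus its direct proof, along with the use of the $B_c$ as coordinates for counting.

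The estimates of Theorem~\ref{thm:local} are essentially those of \cite[\S4]{GS25}. The weight argument and the two sources of savings in its proof are taken from there, and applied to simpler equations. The deduction of Theorem~\ref{thm:locglob} from Lemma~\ref{lem:lifts} follows \cite{GS26}. We obtain that lemma from the abelian theory and a change of variables which appears in \cite[\S3.1]{GS25}.

\section{Preliminaries}\label{sn:prelim}

This section recalls standard material on homomorphisms to $p$-groups, on Lie algebras, and on Artin--Schreier equations.

\subsection{Lifts and inertial types}

Let $K$ be a field of characteristic $p$. For every finite abelian $p$-group $V$ we have $H^2(\Gamma_K,V)=0$ \cite[Chap.~II, \S2.2]{Ser97}. Hence $V\mapsto\Hom(\Gamma_K,V)$ is exact, and every homomorphism $\Gamma_K\to G/Z$ has a lift $\gamma\colon\Gamma_K\to G$. Its lifts are the pointwise products $\gamma\delta$ with $\delta\in\Hom(\Gamma_K,Z)$.

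If $K$ is a local field or $K=F$, the (everywhere) unramified extensions of $K$ are the constant ones. The unramified homomorphisms $\Gamma_K\to V$ thus form a subgroup isomorphic to $V$. As in \cite{GS26}, we write $\cI(K,V)$ for the quotient of $\Hom(\Gamma_K,V)$ by this subgroup, and call its elements \emph{inertial types}. The functor $\cI(K,-)$ is again exact.

\begin{lemma}\label{lem:abglobal}
Restriction induces an isomorphism $\cI(F,V)\to\bigoplus_P\cI(F_P,V)$.
\end{lemma}

\begin{proof}
By exactness we may assume that $V=\Z/p\Z$. The map is injective by definition. The inertial type at $P$ of an Artin--Schreier equation depends only on the polar part of its right-hand side. Finitely many polar parts can be prescribed freely in $\F_q(T)$, with no other poles, so the map is surjective.
\end{proof}

\subsection{Lie algebras}

The operations $[a,b]=aba^{-1}b^{-1}$ and $a+b=ab[a,b]^{-1/2}$ turn $G$ into a Lie ring $\fg$ \cite{Bae38}. All brackets lie in its center $\fz=Z$, and the group law is
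\[
  a\circ b=a+b+\tfrac12[a,b].
\]
Powers in $G$ are multiples in $\fg$, so $G[p]$ is the $p$-torsion subalgebra $\fg[p]$.

Fix $n$ with $p^n\fg=0$. Unadorned tensor products are over $\Z/p^n\Z$. For a flat $\Z/p^n\Z$-algebra $R$, the law $\circ$ makes $\fg\otimes R$ a group, in which the inverse of $a$ is $-a$. Elements of $\fz\otimes R$ are called \emph{central}, and a bar denotes reduction modulo $\fz\otimes R$. Expanding both sides gives
\begin{equation}\label{eq:affine}
  a\circ(m+m')\circ b=(a\circ m\circ b)+m'+\tfrac12[m',b-a].
\end{equation}

\subsection{Artin--Schreier equations}\label{ss:AS}

Let $K=\kappa(\!(t)\!)$ with $\kappa$ finite of characteristic $p$, and put $x=t^{-1}$. Let $\Lambda=W_n(\kappa)$ be the ring of Witt vectors of length $n$, and let $\tK=\Lambda(\!(t)\!)$. This ring is flat over $\Z/p^n\Z$, and $\tK/p\tK=K$. Let $\sigma$ act on $\Lambda$ as the Frobenius automorphism, and on $\tK$ with $\sigma(t)=t^p$.

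Each finite separable extension $L|K$ is the reduction modulo $p$ of a unique finite \'etale $\tK$-algebra $\tL$, which is free as a $\tK$-module. It has the following \emph{lifting property}: if $J$ is a nilpotent ideal of a $\tK$-algebra $R$, then every $\tK$-algebra map $\tL\to R/J$ lifts uniquely to $R$. So $\sigma$ extends uniquely to a lift of Frobenius on $\tK^\sep=\bigcup_L\tL$, and $\Gamma_K$ acts on this ring, commuting with $\sigma$. Let $V$ be a finite $\Z/p^n\Z$-module. Galois descent gives $(V\otimes\tK^\sep)^{\Gamma_L}=V\otimes\tL$. By induction from the case $V=\Z/p\Z$, the map $1-\sigma$ is surjective on $V\otimes\tK^\sep$, with kernel $V$.

For $D\in\fg\otimes\tL$, the equation
\begin{equation}\label{eq:AS}
  f=D\circ\sigma(f)
\end{equation}
has a solution $f\in\fg\otimes\tK^\sep$: solve it modulo $\fz$, then correct by a central element. The set of all solutions is $f\circ G$. The rule $\omega(f)=f\circ\gamma_D(\omega)$ therefore defines a homomorphism $\gamma_D\colon\Gamma_L\to G$, unique up to conjugacy, which lifts $\gamma_{\bar D}$. Adding solutions, or replacing $f$ by $(-g)\circ f$, shows that
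\begin{equation}\label{eq:rules}
  \gamma_{D+D'}=\gamma_D\gamma_{D'}\ \text{ for central }D',
  \qquad
  \gamma_{(-g)\circ D\circ\sigma(g)}=\gamma_D\ \text{ for }g\in\fg\otimes\tL.
\end{equation}
For $D\in\fg\otimes\tK$ we put $\lj(D)=\lj(\gamma_D)$. Note that $\lj(\bar D)\leq\lj(D)$.

Let $\cD=\bigoplus_{a\geq1,\,p\nmid a}\Lambda x^a$. Given $D=\sum_{p\nmid a}D_ax^a$ in $\fg\otimes\cD$, we define $D_c$ for \emph{all} integers $c\geq1$ by the rule
\[
  D_{pc}=\sigma(D_c).
\]

The same definitions apply to an abelian group $V$ in place of $\fg$. Sending $t$ to its Teichm\"uller lift then identifies $\gamma_D$ with the Artin--Schreier--Witt character of $-D$, and we have the following classical result \cite[Theorems 3 and 5]{KS79} (see also \cite[\S2.6]{GS26}).

\begin{proposition}[Artin--Schreier--Witt theory]\label{prop:ASW}
Let $V$ be a finite $\Z/p^n\Z$-module.
\begin{enumerate}
\item The map $D\mapsto\gamma_D$ induces an isomorphism $V\otimes\cD\to\cI(K,V)$. The unramified homomorphisms are the $\gamma_{D_0}$ with $D_0\in V\otimes\Lambda$.
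\item For $D\in V\otimes\cD$, we have $\lj(D)=\max\big(\{0\}\cup\{c\geq1\mid cD_c\neq0\}\big)$.
\end{enumerate}
\end{proposition}

\section{Local parametrization}\label{sn:local}

We keep the local field $K=\kappa(\!(t)\!)$ and the notation of Subsection~\ref{ss:AS}. We first reduce the count of $G$-extensions of $K$ to a count of elements $D\in\fg\otimes\cD$. We then derive the equations which a bound on the last jump imposes on $D$.

\subsection{Counting lifts}

\begin{lemma}\label{lem:constant}
For $D\in\fg\otimes\cD$ and $D_0\in\fg\otimes\Lambda$, we have $\lj(D_0+D)=\lj(D)$.
\end{lemma}

\begin{proof}
The equation $g=D_0\circ\sigma(g)$ can be solved in $\fg\otimes W_n(\overline\F_p)$ in the same way as \eqref{eq:AS}. After a finite extension of $\kappa$, we may assume that $g\in\fg\otimes\Lambda$. By \eqref{eq:affine},
\[
  (-g)\circ(D_0+D)\circ\sigma(g)=D+D',\qquad D'=\tfrac12[D,g+\sigma(g)]\in\fz\otimes\cD,
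\]
so $\gamma_{D_0+D}=\gamma_D\gamma_{D'}$. If $cD_c$ is central, then $cD'_c=0$. Proposition~\ref{prop:ASW}(b) thus gives $\lj(D')\leq\lj(\bar D)$, so $\gamma_D$ and $\gamma_D\gamma_{D'}$ agree on $\Gamma_K^v$ for all $v>\lj(\bar D)$. Both lift $\gamma_{\bar D}$, so both have last jump at least $\lj(\bar D)$. Their last jumps are therefore equal.
\end{proof}

For $\bar D\in(\fg/\fz)\otimes\cD$, let $\lambda(\bar D,v)$ be the number of $D\in\fg\otimes\cD$ above $\bar D$ with $\lj(D)=v$. It is finite by Theorem~\ref{thm:B} below.

\begin{lemma}\label{lem:lifts}
Let $\gamma\colon\Gamma_K\to G$ be a homomorphism whose reduction modulo $Z$ has inertial type $\bar D$. Exactly $\lambda(\bar D,v)$ inertial types $\delta\in\cI(K,Z)$ satisfy $\lj(\gamma\delta)=v$. Consequently,
\begin{equation}\label{eq:mass}
  \sum_{\substack{L|K:\\ \lj(L)=v}}\frac1{|\Aut(L)|}
  =\sum_{\bar D}\lambda(\bar D,v)
  =\big|\{D\in\fg\otimes\cD\mid\lj(D)=v\}\big|.
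\end{equation}
\end{lemma}

\begin{proof}
The number of such $\delta$ depends only on $\gamma$ modulo $Z$. By Proposition~\ref{prop:ASW}(a), we may thus assume that $\gamma=\gamma_{D_0+D}$ with $D_0\in\fg\otimes\Lambda$ and $D$ above $\bar D$, and we may let $\delta=\gamma_{D'}$ with $D'$ running over $\fz\otimes\cD$. Then $\lj(\gamma\delta)=\lj(D+D')$ by Lemma~\ref{lem:constant}, which is the first claim.

Each $\bar D$ is the inertial type of $|G/Z|$ homomorphisms, and each of these has $|Z|\,\lambda(\bar D,v)$ lifts with last jump $v$. Dividing the total by $|G|$ gives \eqref{eq:mass}.
\end{proof}

\subsection{Taylor expansions}

Fix $D\in\fg\otimes\cD$ and a solution $f$ of \eqref{eq:AS}. Let $L$ be the fixed field of $\ker\gamma_D$, so that $f\in\fg\otimes\tL$. Let $z$ be a variable and put $u=1+z$. The substitution $t\mapsto t/u$, that is $x\mapsto ux$, defines a ring homomorphism $\tK\to\tK[\![z]\!]$. By the lifting property, it has a unique extension
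\[
  \tau\colon\tL\to\tL[\![z]\!]
\]
which is the identity modulo $z$. Extend $\sigma$ to $\tL[\![z]\!]$ by $\sigma(u)=u^p$. The maps $\sigma\tau$ and $\tau\sigma$ agree on $\tK$ and modulo $z$, so they are equal. We study the series
\[
  y=\tau(f)\circ(-f).
\]

Let $\nu$ be the $p$-adic valuation. Let $S_c$ be the set of pairs $(i,j)$ of positive integers with $i+j=c$ and $\nu(i)\leq\nu(j)$. For such a pair, put $\eta_{ij}(u)=\frac12$ if $\nu(i)=\nu(j)$, and $\eta_{ij}(u)=\frac12(1+u^i)$ otherwise.

\begin{lemma}\label{lem:taylor}
We have the $z$-adically convergent expansion
\begin{equation}\label{eq:y}
  y=\sum_{c\geq1}\Big((u^c-1)D_c+\sum_{(i,j)\in S_c}\eta_{ij}(u)\,(u^j-1)\,[D_i,D_j]\Big)x^c.
\end{equation}
\end{lemma}

\begin{proof}
Equation \eqref{eq:AS} gives $y=\tau(D)\circ\sigma(y)\circ(-D)$. By \eqref{eq:affine}, this reads
\[
  y-\sigma(y)=(\tau(D)-D)+\tfrac12[D,\tau(D)-D]+\tfrac12[D+\tau(D),\sigma(y)].
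\]
We have $y\equiv0\bmod z$, and $\sigma^k(z)=u^{p^k}-1$ tends to $0$ in $(\Z/p^n\Z)[\![z]\!]$. Hence $y=\sum_{k\geq0}\sigma^k(y-\sigma(y))$. This proves \eqref{eq:y} modulo $\fz$, so $\sigma(y)$ may be replaced by $\sum_{p\mid j}(u^j-1)D_jx^j$ in the last bracket. The three summands on the right are then, in order, the linear terms of \eqref{eq:y} with $\nu(c)=0$, the bracket terms with $\nu(i)=\nu(j)=0$, and the bracket terms with $\nu(i)=0<\nu(j)$. Applying $\sigma^k$ multiplies all indices by $p^k$, so summing over $k$ gives \eqref{eq:y}.
\end{proof}

\begin{lemma}\label{lem:growth}
Let $v=\lj(D)$. There is a constant $c_0$ such that every monomial $x^cz^m$ occurring in $y$ satisfies $c\leq vm+c_0$. In particular, if $c\in\Z[1/p]$ and $c>v$, then $(x^cz)^{p^k}$ does not occur in $y$ for large $k$.
\end{lemma}

\begin{proof}
Enlarging $\kappa$ changes neither $v$ nor the series \eqref{eq:y}, so we may assume that $L|K$ is totally ramified. Normalize the valuation of $L$ by $\val(t)=1$. Let $\cA\subseteq L[\![z]\!]$ be the ring of series $\sum a_mz^m$ for which $\val(a_m)+vm$ is bounded below.

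We first show that $\tau$, reduced modulo $p$, maps $L$ into $\cA$. This is clear if $L=K$. Otherwise, write $\cO_L=\kappa[\![\pi]\!]$ and $t=\varphi(\pi)$, where $\varphi$ is a power series over $\kappa$ of order $[L:K]$. Let $\rho_1,\dots,\rho_e$ be the differences $\pi-\omega(\pi)$ for $1\neq\omega\in\Gal(L|K)$, and let $\rho$ be one of largest valuation. The formula for the Herbrand function in \cite[Chap.~IV, \S3, Lemma~3]{Ser79}, evaluated at the last lower jump, says that
\[
  \varpi=t^{-1}\rho\,\rho_1\cdots\rho_e\qquad\text{has valuation }v.
\]
The series $\varphi(\pi+w)-t\in\cO_L[\![w]\!]$ has Weierstrass degree $[L:K]=e+1$ and vanishes at $0,-\rho_1,\dots,-\rho_e$. It is therefore a unit times $w\prod_i(w+\rho_i)$. Since each $\rho_i$ divides $\rho$, we get
\[
  \varphi(\pi+\rho w)=t\big(1+\varpi h(w)\big)\qquad\text{with }h\in w\,\cO_L[\![w]\!]^\times.
\]
Such an $h$ has a compositional inverse $h^{-1}$ with coefficients in $\cO_L$. The substitution
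\[
  \pi\longmapsto\pi+\rho\,h^{-1}\big((u^{-1}-1)/\varpi\big)
\]
defines a continuous $\kappa$-algebra map $\cO_L\to\cO_L[\![z/\varpi]\!]$ which is the identity at $z=0$ and sends $t$ to $t/u$. By uniqueness it is $\tau$ modulo $p$, which thus maps $L$ into $\cO_L[\![z/\varpi]\!][1/t]=\cA$.

Now let $\cA'\subseteq\tK[\![z]\!]$ be defined like $\cA$, using the $t$-adic order on $\tK$. It contains $\tau(\tK)$. The subring $\tL\otimes_{\tK}\cA'$ of $\tL[\![z]\!]$ surjects onto $\cA$ with nilpotent kernel. View it as a $\tK$-algebra through $\tau$. The map $\tL\to\cA$ just obtained lifts to this subring, and the lift is $\tau$ by uniqueness. So $y$ is a finite sum of elements of $\fg$ multiplied by series in $\tL\otimes_{\tK}\cA'$. By \eqref{eq:y}, applying a $\tK$-linear projection $\tL\to\tK$ to all coefficients leaves $y$ unchanged. These series may thus be taken in $\cA'$, which is the claim.
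\end{proof}

\subsection{Ramification equations}

Let $B=\sum_{c\geq1}B_cx^c$ be the coefficient of $z$ in $y$. By \eqref{eq:y},
\begin{equation}\label{eq:B}
  B_c=cD_c+\sum_{(i,j)\in S_c}\eta_{ij}(1)\,j\,[D_i,D_j]\quad\in\fg\otimes\Lambda.
\end{equation}

\begin{theorem}\label{thm:B}
The map $D\mapsto B$ is injective on $\fg\otimes\cD$, and has the following properties.
\begin{enumerate}
\item For all $c\geq1$,
\begin{equation}\label{eq:rec}
  p\,\sigma(B_c)=B_{pc}-\sum_{\substack{a+b=pc\\ p\nmid a}}\frac1{2a}[B_a,B_b].
\end{equation}
\item We have $B_c=0$ for all $c>\lj(D)$.
\item If $l\in\{1,\dots,p-1\}$ and $\lj(D)<l+l/p$, then $[B_l,\sigma(B_l)]=0$.
\end{enumerate}
\end{theorem}

\begin{proof}
For $p\nmid a$ we have $\bar D_a=a^{-1}\bar B_a$. So $B$ determines all brackets in \eqref{eq:B}, and hence all $D_a$. This proves injectivity.

(a) In the formula for $B_{pc}$, the linear term and the pairs of multiples of $p$ contribute $p\,\sigma(B_c)$. In any other pair $(a,b)$ both entries are prime to $p$, and the contribution is $\frac b2[D_a,D_b]=\frac1{2a}[B_a,B_b]$.

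For (b) and (c) we make two observations. By Proposition~\ref{prop:ASW}(b) applied to $\bar D$, the element $iD_i$ is central for $i>\lj(D)$. Moreover, for $(i,j)\in S_c$, the integer $j$ is a multiple of $i$ in $\Z_p$. For such a pair, it follows that:
\begin{enumerate}[label=(\roman*)]
\item $[D_i,D_j]=0$ unless the prime-to-$p$ parts of $i$ and $j$ are at most $\lj(D)$;
\item $p^mj\,[D_i,D_j]=0$ if $m\geq0$ and $p^m\max(i,j)>\lj(D)$.
\end{enumerate}
We also use the congruence
\begin{equation}\label{eq:binom}
  u^{jp^k}-1\equiv jz^{p^k}\pmod{(pj,\ z^{p^k+1})}\qquad\text{in }\Z_p[z].
\end{equation}
It follows from $\binom{jp^k}m=\frac{jp^k}m\binom{jp^k-1}{m-1}$, together with $\binom{jp^k-1}{p^k-1}\equiv1\bmod p$ (Lucas's theorem).

(b) Let $c>\lj(D)$ be an integer. We compute the coefficient of $(x^cz)^{p^k}$ in \eqref{eq:y}. Suppose that a pair $(i,j)\in S_{cp^k}$ has a nonzero bracket and $\nu(i)<k$. Then $\nu(j)=\nu(i)$, so $i+j<2cp^{k-1}$ by (i), which is absurd. Thus only the pairs $(ip^k,jp^k)$ with $(i,j)\in S_c$ contribute.

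For $(i,j)\in S_c$ we have $p\max(i,j)>c$, so $j[D_i,D_j]$ is killed by $p$, by (ii). By \eqref{eq:binom}, there is thus an $\alpha\in1+p\Z_p$ such that the coefficient equals
\[
  \sigma^k\Big(\alpha cD_c+\sum_{(i,j)\in S_c}\eta_{ij}(1)\,j\,[D_i,D_j]\Big)=\alpha\,\sigma^k(B_c).
\]
It vanishes for large $k$ by Lemma~\ref{lem:growth}, so $B_c=0$.

(c) We compute the same coefficient for $c=l+l/p$ and $k\geq1$. We have $B_{l(p+1)}=0$ by (b), and all bracket terms in its formula \eqref{eq:B} vanish by (ii) with $m=0$. Hence $D_{l(p+1)}=0$, and the linear term does not contribute.

Let $(i,j)\in S_{cp^k}$ have a nonzero bracket. By (i), each of $i$ and $j$ has a single nonzero digit in base $p$, and this digit is at most $l$. If $\nu(i)=\nu(j)$, this valuation is at most $\nu(cp^k)=k-1$, so $i+j\leq2lp^{k-1}<cp^k$, which is absurd. Comparing digits in $i+j=lp^{k-1}+lp^k$ now gives $(i,j)=(lp^{k-1},lp^k)$. By \eqref{eq:binom}, the coefficient is a unit times $\sigma^{k-1}[D_l,\sigma(D_l)]$. It vanishes for large $k$, and $[B_l,\sigma(B_l)]=l^2[D_l,\sigma(D_l)]$.
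\end{proof}

\section{Counting local extensions}\label{sn:count}

We remain in the setting of Section~\ref{sn:local}. Put $Q=|\kappa|$, and let $\cN(v)$ be the number of $D\in\fg\otimes\cD$ with $\lj(D)<v$. This section proves the following estimates.

\begin{theorem}\label{thm:local}
Let $l\geq1$ be an integer.
\begin{enumerate}
\item The only $D$ with $\lj(D)<1$ is $D=0$.
\item We have $\cN(2)=Q^r$, and $\lj(D)<2$ implies $\lj(D)\leq M$.
\item We have $\cN(l+1)\leq E^lQ^{rl}$.
\item If $G[p]$ is not abelian, then $\cN(\min(l+1,lM))\leq(p+1)E^lQ^{rl-1}$.
\end{enumerate}
\end{theorem}

\subsection{Small last jumps}

\begin{proof}[Proof of \textup{(a)} and \textup{(b)}]
We apply Theorem~\ref{thm:B}. If $\lj(D)<1$, then $B=0$ and so $D=0$. If $\lj(D)<2$, then $B=B_1x$, and $pB_1=0$ by \eqref{eq:rec}. Hence $\cN(2)\leq Q^r$.

It remains to show that the $Q^r$ elements $D=D_1x$ with $D_1\in\fg[p]\otimes\Lambda$ have last jump at most $M$. For this we may replace $\fg$ by $\fg[p]$ and work modulo $p$. If $\fg[p]$ is abelian, Proposition~\ref{prop:ASW}(b) applies. Otherwise, write $Q=p^d$ and let $L=K(Y)$ with $Y-Y^Q=x$. This extension is totally ramified of degree $Q$, with uniformizer $Y^{-1}$ and automorphisms $Y\mapsto Y+\beta$ for $\beta\in\kappa$. Its only jump is $1$, so $\Gamma_K^v=\Gamma_L^{1+Q(v-1)}$ for $v>1$.

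The element $g=\sum_{i=0}^{d-1}\sigma^i(D_1Y)$ satisfies $g-\sigma(g)=D$. By \eqref{eq:rules}, the restriction of $\gamma_D$ to $\Gamma_L$ is attached to the central element
\[
  (-g)\circ D\circ\sigma(g)=\tfrac12[g,\sigma(g)]
  =\tfrac12\sum_{i=0}^{d-1}\sum_{j=1}^{d}[\sigma^i(D_1),\sigma^j(D_1)]\,Y^{p^i+p^j}.
\]
The term $(i,j)=(0,d)$ vanishes because $\sigma^d(D_1)=D_1$. Every other exponent is a power of $p$ times $1+p^{|i-j|}\leq1+Q/p$. By Artin--Schreier theory the last jump over $L$ is at most $1+Q/p$, so $\lj(D)\leq1+1/p$.
\end{proof}

\subsection{Large last jumps}

By Theorem~\ref{thm:B}, an element $D$ with $\lj(D)<l+1$ is determined by $(B_1,\dots,B_l)$. This tuple satisfies \eqref{eq:rec} for $1\leq c\leq l$, where $B_c=0$ for $c>l$. We bound the number of such tuples.

\begin{proof}[Proof of \textup{(c)}]
Write $\fg\simeq\bigoplus_{i=1}^r\Z/p^{n_i}\Z$ additively, so that $\fg\otimes\Lambda\simeq\bigoplus_iW_{n_i}(\kappa)$. Let $\xi_{c,i,k}\in\kappa$, for $0\leq k<n_i$, be the Witt coordinates of the $i$-th component of $B_c$. Give $\xi_{c,i,k}$ the weight $p^k$. Call the $rl$ coordinates with $k=n_i-1$ \emph{free}.

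For $k<n_i-1$, compare the Witt coordinates of index $k+1$ in the $i$-th component of \eqref{eq:rec}. Multiplication by $p$ raises coordinates to the $p$-th power and shifts them by one place, so the left side gives $\xi_{c,i,k}^{p^2}$, of weight $p^{k+2}$. The $i$-th component of the right side is a polynomial of degree at most $2$ over $\Z_p$ in the components of $B_1,\dots,B_l$ (padded with zeros to a common length). Since the polynomials defining Witt addition and multiplication are isobaric, we obtain a relation
\begin{equation}\label{eq:monic}
  \xi_{c,i,k}^{p^2}=\text{a polynomial in the coordinates, of weight at most }2p^{k+1}<p^{k+2}.
\end{equation}

Fix the free coordinates, in one of $Q^{rl}$ ways. Let $\Sigma$ be the set of solutions of the relations \eqref{eq:monic} in the other $l\sum_i(n_i-1)$ coordinates. Every function $\Sigma\to\kappa$ is a polynomial. By \eqref{eq:monic} and induction on the weight, it is a linear combination of monomials with all exponents below $p^2$. Comparing dimensions gives $|\Sigma|\leq p^{2l\sum_i(n_i-1)}=E^l$.
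\end{proof}

\begin{proof}[Proof of \textup{(d)}]
We save one factor $Q$ in the choice of the free coordinates.

Suppose that $l<p$ and $\lj(D)<lM$. As $pl>2l$, equation \eqref{eq:rec} for $c=l$ gives $pB_l=0$. So $B_l=\sum_i\beta_ie_i$, where $e_1,\dots,e_r$ is a basis of $\fg[p]$ and $\beta_i\in\kappa$. Theorem~\ref{thm:B}(c) says that $\sum_{i,j}\beta_i\beta_j^p\,[e_i,e_j]=0$. The monomials $\beta_i\beta_j^p$ are distinct and some $[e_i,e_j]$ is nonzero, so $(\beta_i)$ is a zero of a fixed nonzero polynomial of degree $p+1$. By the Schwartz--Zippel bound, there are at most $(p+1)Q^{r-1}$ choices for $B_l$, and hence for its free coordinates.

Suppose that $l\geq p$. The subgroup $p\fg$ commutes with $\fg[p]$, so it does not contain $\fg[p]$. Hence $n_i=1$ for some $i$. Since $B_p$ occurs in no bracket in \eqref{eq:rec}, the free coordinate $\xi_{p,i,0}$ appears only in the $i$-th components of these equations, and thus in no relation \eqref{eq:monic}. Fixing the other $rl-1$ free coordinates therefore leaves at most $E^l$ possibilities for all coordinates except $\xi_{p,i,0}$. This last one is determined by $B_1,\dots,B_{p-1}$, through \eqref{eq:rec} for $c=1$.
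\end{proof}

\section{Global asymptotics}\label{sn:global}

We return to $F=\F_q(T)$. At each place $P$ we choose a uniformizer and apply the previous sections to $K=F_P$, with $Q=q^{\deg P}$. We write $\lambda_P$ for the function $\lambda$, and $a_P(v)$ for the number in \eqref{eq:mass}.

\subsection{Local--global principle}\label{ss:locglob}

\begin{proof}[Proof of Theorem~\ref{thm:locglob}]
Let $\chi\colon\Gamma_F\to G/Z$ have local inertial types $\bar D_P$, and choose a lift $\gamma$. By Lemma~\ref{lem:abglobal} for $V=Z$ and Lemma~\ref{lem:lifts}, the number of lifts $\gamma\delta$ having last jump $N_P$ at every $P$ is
\[
  |Z|\prod_P\lambda_P(\bar D_P,N_P).
\]
Here we use that almost all $P$ have $N_P=0$ and are unramified in $\gamma$. At these places only the trivial inertial type of $\delta$ is admissible, so every admissible family lies in the direct sum.

By Lemma~\ref{lem:abglobal} for $V=G/Z$, each finitely supported family $(\bar D_P)$ comes from exactly $|G/Z|$ homomorphisms $\chi$. Also, $\lambda_P(\bar D,0)$ is $1$ for $\bar D=0$ and $0$ otherwise. Summing over $\chi$ and dividing by $|G|$ thus gives $\prod_P\sum_{\bar D}\lambda_P(\bar D,N_P)=\prod_Pa_P(N_P)$.
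\end{proof}

\subsection{Main counting result}\label{ss:main}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $a_N$ be the sum to be estimated. Theorem~\ref{thm:locglob} gives an identity of formal series in $X^{1/|G|}$:
\[
  \Phi=\sum_Na_NX^N=\prod_P\Phi_P,\qquad\Phi_P=\sum_va_P(v)X^{v\deg P}.
\]
The number $A-r$ equals $1$ if $G[p]$ is abelian and $\frac{p-r}{p+1}$ otherwise, so it is at least $\frac1{p+1}$. Choose $0<\varepsilon<\frac1{p+1}$ with $q^\varepsilon>E$. As $MA=r+1$, there is an $s<A$ with
\[
  s\geq r+\varepsilon,\qquad Ms\geq r+\tfrac12+\varepsilon.
\]
We use the submultiplicative norm $\|\sum c_NX^N\|=\sum|c_N|q^{-sN}$. The monomial $m_P=Q^rX^{M\deg P}$ has norm at most $Q^{-1/2-\varepsilon}$. We claim that, uniformly in $P$,
\begin{equation}\label{eq:euler}
  \|\Phi_P-1-m_P\|=O(Q^{-1-\varepsilon}).
\end{equation}
By Theorem~\ref{thm:local}, we have $a_P(0)=1$, and $a_P(v)=0$ for $0<v<1$ and for $M<v<2$. The same theorem bounds the remaining contributions.
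\begin{itemize}
\item We have $a_P(M)=Q^r-\cN(M)=Q^r+O(Q^{r-1})$. The error contributes $O(Q^{-1}\|m_P\|)$.
\item Let $l\geq1$. Values $v\in[l,l+1)$ with $v<lM$ exist only if $G[p]$ is not abelian. They contribute at most $(p+1)E^lQ^{rl-1-sl}\leq(p+1)Q^{-1}(EQ^{-\varepsilon})^l$.
\item Let $l\geq2$. The values $v\in[l,l+1)$ with $v\geq lM$ contribute at most $E^lQ^{(r-Ms)l}\leq Q^{-1}(EQ^{-\varepsilon})^l$.
\end{itemize}
Since $EQ^{-\varepsilon}\leq Eq^{-\varepsilon}<1$, summing over $l$ proves \eqref{eq:euler}.

It follows that $\|(1-m_P)\Phi_P-1\|=O(Q^{-1-\varepsilon})$, which is summable over $P$. Unique factorization in $\F_q[T]$ gives $\prod_{P\neq\infty}(1-m_P)=1-q^{r+1}X^M$. Hence the series
\[
  H=\sum_Nh_NX^N=(1-q^{AM}X^M)\,\Phi=\Phi_\infty\prod_{P\neq\infty}(1-m_P)\Phi_P
\]
has finite norm. Dividing by $1-q^{AM}X^M$, we find
\[
  q^{-AN}a_N=\sum_{\substack{N'\leq N\\N'\equiv N\bmod M}}h_{N'}q^{-AN'}.
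\]
Define $C(N\bmod M)$ as the same sum without the condition $N'\leq N$. The two sums differ by at most $\|H\|\,q^{(s-A)N}$. This proves the asymptotic formula, and $C\geq0$ because $a_N\geq0$.

To see that $C(0)>0$, replace each $\Phi_P$ by $1+a_P(M)X^{M\deg P}$. This preserves \eqref{eq:euler}, and it can only decrease the $a_N$, and hence $C(0)$. Now $H$ is a series in $X^M$, so the new value of $C(0)$ is
\[
  H(q^{-A})=\big(1+a_\infty(M)q^{-r-1}\big)\prod_{P\neq\infty}(1-Q^{-1})\big(1+a_P(M)Q^{-r-1}\big).
\]
This is an absolutely convergent product of positive numbers, so it is positive.
\end{proof}

\begin{remark}\label{rk:allq}
Suppose that some subgroup $\fn$ with $[\fg,\fg]\subseteq\fn\subseteq\fz$ satisfies $\fn\cap p\fg=p\fn$. This holds under the hypothesis which is used in \cite[\S4.3]{GS25} to allow every $q$. Then $|\fn[p]|\cdot|(\fg/\fn)[p]|=p^r$. Solve \eqref{eq:rec} for $B_l,B_{l-1},\dots,B_1$ in this order, first modulo $\fn$, where the brackets vanish, and then in $\fg$, where they are now known. This gives $\cN(l+1)\leq Q^{rl}$. For any $0<\varepsilon<\frac1{p+1}$, the intervals $[l,l+1)$ with $l\geq2/\varepsilon$ thus contribute at most $\sum_{l\geq2/\varepsilon}Q^{-\varepsilon l}=O(Q^{-2})$ to \eqref{eq:euler}. The finitely many other $l$ do not need the inequality $q^\varepsilon>E$. So for these groups the condition on $q$ can be dropped from Theorem~\ref{thm:main}.
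\end{remark}

\end{document}
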